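\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ap}{\alpha'}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sd}{{\rm sd}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\tria}{$\triangleright$}

\begin{document}

\title{\bf Torsional heterotic backgrounds and supersymmetry breaking at $O(\alpha'^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heterotic string on T$^2$ bundles over K3 with three-form flux, using the tree-level effective action to $O(\alpha'^3)$ and an expansion in the inverse size of the base. At leading order these backgrounds have N=2, 1 or 0 supersymmetry. We show that all of them, subject only to the integrated Bianchi identity, extend to compact solutions of the equations of motion at $O(\alpha'^2)$. At $O(\alpha'^3)$ a solution exists if and only if the flux is supersymmetric. The obstruction is a negative vacuum energy, quartic in the self-dual part of the flux, which we compute in closed form. The supersymmetry breaking backgrounds are therefore not Minkowski vacua of the classical heterotic string when the base is large.
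\end{abstract}

\section{Introduction}

Heterotic compactifications with three-form flux \cite{Hull,Strominger} are a good place to ask whether a flux vacuum survives string corrections. They involve neither R-R fields nor orientifolds, and the effective action is known to high order in $\ap$. The main compact examples are T$^2$ bundles over K3 \cite{DRS}, for which Fu and Yau solved the Bianchi identity with the hermitian connection \cite{FY}.

Becker, Bertinato, Chung and Guo \cite{BBCG} showed that the supergravity equations allow the curvatures $F^1,F^2$ of the two circles to be arbitrary harmonic forms on K3. The self-dual parts $S^1,S^2$ of these forms decide whether the background has N=2, 1 or 0 supersymmetry. For N=2 they included the first $\ap$ correction and reduced the Bianchi identity, written with the connection $\Omega_+$, to a Laplace equation. The N=1 and N=0 cases were treated in supergravity only.

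Both cases were later taken to first order. The large base expansion was used in ref.~\cite{BS}. Melnikov, Minasian and Sethi \cite{MMS} solved the N=1 Bianchi identity at $O(\ap)$, and stressed that the area of the fiber has to be counted as $O(\ap)$. Held, L\"ust, Marchesano and Martucci \cite{HLMM} constructed compact N=0 examples at $O(\ap)$ and interpreted them as no-scale vacua. Higher orders have been studied for supersymmetric backgrounds with a smooth Calabi-Yau limit \cite{MP,McOrist}, an assumption which excludes the present geometries.

In this paper we determine which of the backgrounds of ref.~\cite{BBCG} solve the equations of motion at $O(\alpha'^2)$ and at $O(\alpha'^3)$. The answer depends on one number. Self-dual harmonic forms on K3 are covariantly constant, so their inner products $\Sigma^{kl}=\langle S^k,S^l\rangle$ are constant. Define
\begin{equation}\label{Delta}
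\Delta=2\,\Tr\,\Sigma^2-(\Tr\,\Sigma)^2=(\Sigma^{11}-\Sigma^{22})^2+4(\Sigma^{12})^2 .
\end{equation}
The flux is supersymmetric exactly when $\Delta=0$. For any fluxes and any anti-self-dual gauge field satisfying the integrated Bianchi identity we show the following.
\begin{itemize}
\item[\tria] The equations of motion have a compact solution to $O(\alpha'^2)$, for N=2, 1 and 0.
\item[\tria] If $\Delta=0$ they have a compact solution to $O(\alpha'^3)$.
\item[\tria] If $\Delta\neq0$ they have no solution to $O(\alpha'^3)$, whatever T$^2$ invariant corrections are made to the metric, dilaton, three-form and gauge field. The obstruction is the four-dimensional string frame potential
\begin{equation}\label{U}
U=-\frac{\ap}{4}\,\Delta ,
\end{equation}
which is of order $\alpha'^3/{\rm Vol}({\rm K3})^2$.
\end{itemize}
These statements concern string tree level and the perturbative expansion around a large base. We make no claim about bases of string size. The labels N=2,1,0 refer to the leading order flux: we solve the corrected bosonic equations and do not construct corrected Killing spinors.

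Higher derivative terms are known to break the no-scale structure of Calabi-Yau flux vacua \cite{BBHL,AQS}, and Sethi has argued on these grounds that supersymmetry breaking flux does not lead to static solutions \cite{Sethi}. The familiar $\zeta(3)$ potential is proportional to the Euler number, which vanishes for a torus bundle. The potential \eqref{U} has a different origin. It comes from the part of the curvature $R_+$ which is not an instanton. To our knowledge it has not been computed before. Our main tool is a rewriting of the action as a sum of squares. This idea is taken from refs.~\cite{CCDL,HLMM}, where an $SU(3)$ structure is used. The version used here is adapted to the fibration and does not select a complex structure, so it treats N=2, 1 and 0 together.

Section 2 contains the action, the expansion, the leading order background and its supersymmetry. In section 3 we complete squares and evaluate the action to $O(\alpha'^3)$. In sections 4.1 and 4.2 we construct the corrected solutions, and in section 4.3 we derive the obstruction and give examples. Conventions and a solvability criterion are collected in two appendices.

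\section{Heterotic flux background}

\subsection{The action}

The bosonic tree-level action is \cite{BdR,GS}
\begin{equation}\label{action}
S_{het}=\frac1{2\kappa^2}\int d^{10}x\sqrt{-g}\,e^{-2\phi}\Big[R+4(\partial\phi)^2-\frac12|\cH|^2-\frac{\ap}{4}\tr\big(|\cF|^2-|R_+|^2\big)+\cL_3\Big],
\end{equation}
up to terms of $O(\alpha'^4)$. Here $R_+$ is the curvature of $\Omega_+^{AB}{}_M=\Omega^{AB}{}_M+\frac12\cH^{AB}{}_M$. The three-form contains the Chern-Simons form of $\Omega_+$, so it is defined by iteration, and it obeys
\begin{equation}\label{bianchi}
d\cH=\frac{\ap}{4}\big[\tr(R_+\wedge R_+)-\tr(\cF\wedge\cF)\big].
\end{equation}
The eight-derivative terms are
\begin{equation}\label{L3}
\begin{split}
\cL_3&=-\frac{\ap}{2}|d\cH|^2-\frac{\ap}{4}T_{MN}T^{MN}+\zeta(3)\alpha'^3\cL_\zeta,\\
T_{MN}&=\frac{\ap}{4}\tr\big(\cF_{MP}\cF_N{}^P-R_{+MP}R_{+N}{}^P\big).
\end{split}
\end{equation}
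The first two were obtained by Bergshoeff and de Roo \cite{BdR}, whose couplings $\alpha$ and $\beta$ equal $-\ap/4$ in our normalization (see also eqns.~(48)--(51) of ref.~\cite{BKO}, and ref.~\cite{McOrist} for the dictionary).

We need only one property of $\cL_\zeta$. Its terms without a factor of $\cH$ or $\partial\phi$ form the usual quartic polynomial in the Riemann tensor \cite{GW,GS}. On the product of flat space with a Ricci-flat four-manifold this polynomial is proportional to $|W^+|^2|W^-|^2$, where $W^\pm$ are the two halves of the Weyl tensor. It therefore vanishes for K3.

\subsection{Equations of motion}

Any T$^2$ invariant configuration on a T$^2$ bundle over K3 can be written as
\begin{equation}\label{fields}
\begin{split}
ds^2&=\eta_{\mu\nu}dx^\mu dx^\nu+u\,g_{ij}dy^idy^j+G_{kl}E^kE^l,\\
e^{2\phi}&=g_s^2\,u\sqrt{\det G},\\
\cH&=H_b+h_k\wedge E^k+p\wedge E^1\wedge E^2 .
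\end{split}
\end{equation}
Here $E^k=dw^k+B^k_idy^i$ and $F^k=dE^k$. The fields $g,u,G,H_b,h_k,p$ live on the base, and the gauge field $\cA$ may have legs along the fiber. The second line defines $u$, so no relation between the dilaton and the metric has been assumed.

Flux quantization makes the radii of the fibered circles of order $\sqrt{\ap}$ \cite{MMT,MMS}. We measure lengths in units of the size of the base and set
\begin{equation}
\e=\sqrt{\ap}.
\end{equation}
The periods of $w^k$ are then $O(\e)$, and so is $F^k$. The periods do not enter the local equations for invariant fields, and all curvatures stay bounded as $\e\to0$. The derivative expansion is therefore under control. Modes with momentum or winding on the fiber are not sourced at tree level. We take all fields to be formal power series in $\e$ with smooth coefficients, such that
\begin{equation}\label{class}
\text{at }\e=0:\qquad g\text{ is hyperk\"ahler},\quad du=0,\quad dG=0,\quad F^k=0,\quad \cH=0 .
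\end{equation}
By constant rescalings we can set $u=1$ and $G_{kl}=\delta_{kl}$ at $\e=0$.

Inserting \eqref{fields} into \eqref{action} and dropping a positive constant factor gives an integral $I$ over the base. Since T$^2$ is compact, it suffices to make $I$ stationary under invariant variations. The three-form varies according to
\begin{equation}\label{dH}
\delta\cH=d\beta+\frac{\ap}{2}\tr\big(\delta\Omega_+\wedge R_+-\delta\cA\wedge\cF\big),\qquad
\beta=\beta_b+\beta_k\wedge E^k+b\,E^1\wedge E^2,
\end{equation}
where $\beta$ is globally defined. By a {\it solution to} $O(\alpha'^n)$ we mean a configuration which satisfies \eqref{bianchi} and
\begin{equation}\label{eom}
\delta I=O(\e^{2n+1})
\end{equation}
for all variations. The Yang-Mills equation enters \eqref{eom} with its overall factor of $\ap$. A constant shift of the dilaton rescales $I$, so \eqref{eom} implies
\begin{equation}\label{Izero}
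I=O(\e^{2n+1}).
\end{equation}

We have omitted a warp factor $e^{2\rho(y)}$ in front of the Minkowski metric. At fixed $\phi-2\rho$ the action depends on it only through $d\rho$. The two-derivative term is $-4|d\rho|^2$, and terms linear in $d\rho$ can occur only in $\cL_\zeta$. The external Einstein equation is thus a Laplace equation for $\rho$ whose source is a total derivative of $O(\e^6)$. It can always be solved, and its solution does not affect the other equations at the orders considered.

\subsection{The leading order background}

Choose a hyperk\"ahler metric $g$ on K3, an anti-self-dual connection $\cA$ on K3, and harmonic two-forms $F^k$ proportional to $\e$. The connection may be reducible or trivial. We write $F^k=S^k+A^k$, with $S^k$ self-dual and $A^k$ anti-self-dual, and define
\begin{equation}\label{t}
|S|^2=\sum_k|S^k|^2,\qquad |A|^2=\sum_k|A^k|^2,\qquad t=\frac{\ap}{4}\tr\big(|\cF|^2-|r|^2\big),
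\end{equation}
where $r$ is the curvature of the spin connection $\omega$ of $g$. The background of ref.~\cite{BBCG} has $G_{kl}=\delta_{kl}$ and three-form
\begin{equation}\label{H0}
\cH_0=-\star du-\star F^k\wedge E^k .
\end{equation}
From now on $\star$ and $\nabla$ refer to $g$. We choose $u=1+\e^2u_2$ to solve
\begin{equation}\label{laplace}
\nabla^2u+|S|^2+|A|^2+t=0 .
\end{equation}
This is possible if and only if the integrated Bianchi identity
\begin{equation}\label{tadpole}
\int\sqrt g\,\big(|S|^2+|A|^2+t\big)=0
\end{equation}
holds, which we assume. Then
\begin{equation}\label{dH0}
d\cH_0=t\star1=\frac{\ap}{4}\big[\tr(r\wedge r)-\tr(\cF\wedge\cF)\big].
\end{equation}

\subsection{Supersymmetry}

According to ref.~\cite{BBCG}, the unbroken supersymmetries come from the covariantly constant spinors $\eta$ of K3 which satisfy $S^k_{ab}\gamma^k\gamma^a\eta=0$. Since $\eta$ has definite chirality on the fiber, this reads $Z_{ab}\gamma^a\eta=0$, with $Z=S^1\pm iS^2$. For fixed $b$ the matrix $Z_{ab}\gamma^a$ squares to $\frac12\langle Z,Z\rangle$, where
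\begin{equation}
\langle Z,Z\rangle=\Sigma^{11}-\Sigma^{22}\pm2i\Sigma^{12},\qquad |\langle Z,Z\rangle|^2=\Delta .
\end{equation}
There are three cases.
\begin{itemize}
\item[\tria] If $Z=0$ the background has N=2 supersymmetry.
\item[\tria] If $Z\neq0$ and $\Delta=0$, then $S^1$ and $S^2$ are orthogonal and of equal length. So $Z$ is a $(2,0)$ form for one of the complex structures of K3. This is the N=1 case.
\item[\tria] If $\Delta\ne0$ the matrix is invertible and N=0. This includes the backgrounds of ref.~\cite{BBCG} with $Z$ proportional to the K\"ahler form, and those of ref.~\cite{HLMM} in which $Z$ has both a $(2,0)$ and a $(0,2)$ part.
\end{itemize}

\section{The action to $O(\alpha'^3)$}

In this section the fields are arbitrary, subject to \eqref{bianchi}, \eqref{fields} and \eqref{class}. Norms are taken with the unwarped metrics $g$ and $G$.

\subsection{Completing squares}

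An invariant two-form $\Theta$ has a self-dual and an anti-self-dual part along the base, a mixed part with one leg on the fiber, and a part with both legs on the fiber. We write
\begin{equation}
\Theta^\perp=\Theta^{\sd}+\Theta^{\rm mix}+\Theta^{\rm fib},\qquad
[\Theta]^2=2u^{-1}|\Theta^{\sd}|^2+|\Theta^{\rm mix}|^2+u|\Theta^{\rm fib}|^2 .
\end{equation}
The deviation of $\cH$ from the form \eqref{H0} is measured by $p$ and by
\begin{equation}
\xi=H_b+\star du,\qquad D_k=h_k+G_{kl}\star F^l .
\end{equation}
We claim that, exactly,
\begin{equation}\label{squares}
\begin{split}
I=\int\sqrt g\,\Big[&R(g)-\frac14\Tr(G^{-1}\partial G)^2-\frac{|p|^2}{2\det G}-\frac{|\xi|^2}{2u^2}\\
&-\frac{|D|^2}{2u}-\frac{\ap}{4}\tr[\cF]^2+\frac{\ap}{4}\tr[R_+]^2+u\cL_3\Big].
\end{split}
\end{equation}

Indeed, the standard torus reduction \cite{MS}, followed by the Weyl rescaling from $ug$ to $g$, turns the first three terms of \eqref{action} into
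\begin{equation}
R(g)-\frac14\Tr(G^{-1}\partial G)^2-\frac{|p|^2}{2\det G}-\frac{|du|^2+|H_b|^2}{2u^2}-\frac{|F|^2+|h|^2}{2u},
\end{equation}
up to a total derivative. Completing the squares $|\xi|^2$ and $|D|^2$ leaves
\begin{equation}
\int\big(u^{-2}du\wedge H_b+u^{-1}h_k\wedge F^k\big)=\int u^{-1}\big(dH_b+h_k\wedge F^k\big).
\end{equation}
The last bracket is the part of $d\cH$ along the base, so we can substitute \eqref{bianchi}. The part of $\Theta\wedge\Theta$ along the base is $(|\Theta^{\sd}|^2-|\Theta^{\rm asd}|^2)\star1$. The substitution therefore cancels the anti-self-dual parts of $\tr|\cF|^2$ and $\tr|R_+|^2$ in \eqref{action} and doubles the self-dual parts. This gives \eqref{squares}.

\subsection{Order counting}

We collect the quantities appearing in \eqref{squares} into three groups,
\begin{equation}
\cX=\big({\rm Ric}(g),\,dG,\,p,\,\xi\big),\qquad \cY=\big(D,\,\e\cF^\perp\big),\qquad \cZ=\e R_+^\perp .
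\end{equation}
By \eqref{class} we always have $\cX,\cY=O(\e)$ and $\cZ=O(\e^2)$. The equations of motion make $\cX$ one order smaller than the other two groups. More precisely, for $n=1,2,3$,
\begin{equation}\label{step}
\delta I=O(\e^{n+1})\quad\text{and}\quad\cY,\cZ=O(\e^n)\qquad\Longrightarrow\qquad\cX=O(\e^{n+1}).
\end{equation}

To see this, vary $g,u,G,\beta_b$ and $b$. Under these variations $\delta\cY$ and $\delta\cZ$ are $O(\e)$, because $F^k=O(\e)$. The second line of \eqref{squares} then contributes $O(\e^{n+1})$ to $\delta I$. Suppose that $\cX=O(\e^j)$ with $j\le n$, and denote coefficients of $\e^j$ by a hat. The coefficient of $\e^j$ in $\delta I$ is
\begin{equation}
-\int\sqrt g\,\Big[\big(\hat R^{ab}-\tfrac12\hat Rg^{ab}\big)\delta g_{ab}+\tfrac12\Tr(\partial\hat G\,\partial\delta G)+\langle\hat p,db\rangle+\langle\hat\xi,d\beta_b+\star d\delta u\rangle\Big].
\end{equation}
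Its vanishing gives $\hat R_{ab}=0$ and $d\hat G=0$, and shows that $\hat\xi$ is harmonic and $\hat p$ is coclosed. The part of \eqref{bianchi} with two legs on the fiber gives $dp=O(\e^{n+1})$, since each term on its right hand side contains $\ap R_+^\perp$ or $\ap\cF^\perp$. Hence $\hat p$ is harmonic too. As $b_1=b_3=0$ for K3, both $\hat p$ and $\hat\xi$ vanish, and \eqref{step} follows by induction on $j$.

We also use the fact that every solution of the linearized equation ${\rm Ric}=0$ on K3 is tangent to a family of hyperk\"ahler metrics (see chapter 12 of ref.~\cite{Besse}). Applied order by order, it shows that a metric with ${\rm Ric}(g)=O(\e^n)$ differs from such a family by $O(\e^n)$. The Einstein-Hilbert action and its first variation vanish on the family, so
\begin{equation}\label{EH}
{\rm Ric}(g)=O(\e^n)\qquad\Longrightarrow\qquad r^{\sd}=O(\e^n),\qquad\int\sqrt g\,R(g)=O(\e^{2n}).
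\end{equation}

\subsection{$\tr[R_+]^2$}

Next we evaluate the last two terms of \eqref{squares} under the assumption
\begin{equation}\label{hyp}
\cX=O(\e^3),\qquad\cY=O(\e^2).
\end{equation}
We normalize $G_{kl}=\delta_{kl}+O(\e^3)$ and define
\begin{equation}
S^k=\tfrac12(F^k-h_k),\qquad A^k=\tfrac12(F^k+h_k).
\end{equation}
Since $D=O(\e^2)$, these forms are self-dual and anti-self-dual up to $O(\e^2)$, in agreement with section 2.3. We define $\Sigma$, $\Delta$ and $t$ as before. The part of \eqref{bianchi} with one leg on the fiber shows that $S^k$ and $A^k$ are closed up to $O(\e^3)$. The part along the base gives \eqref{laplace} up to $O(\e^3)$. In particular $du=O(\e^2)$, and we can normalize $u=1+O(\e^2)$. Closed self-dual forms on K3 are covariantly constant, so $\nabla S^k=O(\e^2)$.

Up to $O(\e^3)$ the connection has the form found in ref.~\cite{BBCG},
\begin{equation}\label{conn}
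\Omega_+^{ab}=\omega^{ab}+\sigma^{ab}-S^k_{ab}E^k,\qquad\Omega_+^{ka}=A^k_{ab}e^b,\qquad\Omega_+^{kl}=0 .
\end{equation}
Here $e^a$ is a vierbein for $g$, and
\begin{equation}
\sigma^{ab}=\tfrac12\big[e^a\partial_bu-e^b\partial_au-(\star du)_{abc}e^c\big]
\end{equation}
is self-dual in $ab$. To the same accuracy the curvature is
\begin{equation}\label{curv}
\begin{split}
R_+^{ab}&=r^{ab}+\nabla\sigma^{ab}-S^k_{ab}F^k-A^k_{ac}A^k_{bd}\,e^c\wedge e^d-\nabla S^k_{ab}\wedge E^k+[S^1,S^2]_{ab}E^1\wedge E^2,\\
R_+^{ka}&=\nabla_aA^k-A^k_{bc}S^l_{ba}\,e^c\wedge E^l,\\
R_+^{kl}&=-A^k_{ab}A^l_{ac}\,e^b\wedge e^c .
\end{split}
\end{equation}
In the second line we used that $A^k$ is closed.

We call a component of $R_+^\perp$ even or odd according to its total number of fiber indices. The odd components, which we denote by $P$, are $-\nabla S^k_{ab}\wedge E^k$ and $(\nabla_aA^k)^{\sd}$. Thus
\begin{equation}\label{P}
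P=O(\e^2),\qquad\text{and}\qquad P=O(\e^3)\quad\text{if}\quad D=O(\e^3).
\end{equation}
The even components are $O(\e^2)$, so that $\cZ=O(\e^3)$.

We compute the norm of the even components with the identities of appendix A. The form $R_+^{kl}$ is anti-self-dual and does not contribute. The self-dual part of $R_+^{ab}$ is $K(e^a\wedge e^b)^{\sd}$, where $K$ is the following operator on the three-dimensional space of self-dual forms:
\begin{equation}
K=-\tfrac12\big(\nabla^2u+|A|^2\big)-\sum_kS^k\langle S^k,\cdot\,\rangle
=\tfrac12\big(t+|S|^2\big)-\sum_kS^k\langle S^k,\cdot\,\rangle .
\end{equation}
The second equality uses \eqref{laplace}. Up to $O(\e^5)$ the even components therefore give
\begin{equation}
\begin{split}
2\,\tr|R_+^{\sd}|^2&=4\,\Tr K^2=3t^2+2t|S|^2-|S|^4+4\,\Tr\,\Sigma^2,\\
\tr|R_+^{\rm mix}|^2&=2|A|^2|S|^2,\\
\tr|R_+^{\rm fib}|^2&=4\det\Sigma=2|S|^4-2\,\Tr\,\Sigma^2 .
\end{split}
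\end{equation}
Adding the three lines and using \eqref{laplace} again we find
\begin{equation}\label{R2}
\tr[R_+]^2=3t^2-2|S|^2\nabla^2u+\Delta+\tr[P]^2+O(\e^5).
\end{equation}
Since $|S|^2$ is constant up to $O(\e^3)$, the second term is a total derivative to this accuracy.

The term $\cL_3$ carries a factor $\e^6$, so it can be evaluated on the fields at $\e=0$. There $\cL_\zeta$ vanishes, and both $r$ and $\cF$ are anti-self-dual. Hence $d\cH=t\star1$ and $T_{ab}=\frac12t\,\delta_{ab}$ at leading order, and
\begin{equation}
\cL_3=-\frac{\ap}{2}t^2-\frac{\ap}{4}t^2+O(\e^7).
\end{equation}
This cancels the contribution of $3t^2$ in \eqref{R2}. Restoring the constant part of $u$, we obtain
\begin{equation}\label{key}
\begin{split}
\int\sqrt g\,\Big(\frac{\ap}{4}\tr[R_+]^2+u\cL_3\Big)&=C+\frac{\ap}{4}\int\sqrt g\,\tr[P]^2+O(\e^7),\\
C&=\frac{\ap}{4}\int\sqrt g\,u^{-3}\Delta .
\end{split}
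\end{equation}
Note that $C=O(\e^6)$. No supersymmetry condition was used to derive \eqref{key}. The cancellation of the $t^2$ terms, and the vanishing of $C$ for both N=2 and N=1, are therefore checks on the calculation.

Sections 3.2 and 3.3 rely only on algebraic identities and on linear equations for the leading coefficients. They remain valid if the fields depend on an additional parameter $\lambda$ with $\lambda^2=0$. In particular, \eqref{key} can be differentiated along any variation which preserves \eqref{class} and \eqref{hyp} to first order.

\section{The $\ap$ corrected backgrounds}

\subsection{N=2,1,0 backgrounds at $O(\alpha'^2)$}

We begin with the Bianchi identity. Keep the metric, dilaton and gauge field of section 2.3, and define $\cH$ by
\begin{equation}\label{Hstar}
\cH=\cH_0+\frac{\ap}{4}\tr\Big(2\nu\wedge r+\nu\wedge\nabla\nu+\frac23\nu\wedge\nu\wedge\nu\Big),\qquad\nu=\Omega_+-\omega .
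\end{equation}
The right hand side is globally defined, and the equation has a unique solution by iteration in $\e$. By the Chern-Simons formula and \eqref{dH0}, this $\cH$ solves \eqref{bianchi} to all orders. We call the resulting configuration $\Phi_*$.

Since $\nu=O(\e)$ we have $\cH-\cH_0=O(\e^3)$, and \eqref{conn} applies. It shows that $\nu^{ab}$ is self-dual in $ab$ up to $O(\e^3)$, whereas $r^{ab}$ is anti-self-dual. So $\tr(\nu\wedge r)=O(\e^3)$, and in fact $\cH-\cH_0=O(\e^4)$. The construction is invariant under $(\e,E^k)\to(-\e,-E^k)$, so $D_k$ is odd in $\e$. For $\Phi_*$ we thus have ${\rm Ric}(g)=0$, $dG=0$, $\cF^\perp=0$ and
\begin{equation}\label{orders}
\xi,\,p=O(\e^4),\qquad D=O(\e^5),\qquad R_+^\perp=O(\e^2),\qquad P=O(\e^3).
\end{equation}
The first variation of \eqref{squares} in a direction $\psi$ is
\begin{equation}\label{first}
\begin{split}
\delta I(\psi)=&-\int\sqrt g\,\big(\langle p,\delta p\rangle+u^{-2}\langle\xi,\delta\xi\rangle+u^{-1}\langle D,\delta D\rangle\big)\\
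&+\delta\int\sqrt g\,\Big(\frac{\ap}{4}\tr[R_+]^2+u\cL_3\Big)+O(\e^8).
\end{split}
\end{equation}
This is $O(\e^4)$, so $\Phi_*$ is already a solution to $O(\ap)$.

Now add a correction $\e^4\chi$ to the fields. This changes $\delta I(\psi)$ by $\e^4\cK(\chi,\psi)+O(\e^8)$, where $\cK$ is the Hessian of $I$ at $\Phi_*$. By \eqref{orders},
\begin{equation}\label{hess}
\begin{split}
\cK(\psi,\psi)=\delta^2\!\int\sqrt g\,R(g)-\int\sqrt g\,\Big(&\tfrac12\Tr(\partial\delta G)^2+|\delta p|^2+u^{-2}|\delta\xi|^2+u^{-1}|\delta D|^2\\
&+\frac{\ap}{2}\tr[\delta\cF^\perp]^2-\frac{\ap}{2}\tr[\delta R_+^\perp]^2\Big)+O(\e^4).
\end{split}
\end{equation}
We have to solve the linear problem
\begin{equation}\label{linear}
\delta I(\psi)+\e^4\cK(\chi,\psi)=O(\e^{4+n})\qquad\text{for all }\psi .
\end{equation}
The case $n=2$ gives a solution to $O(\alpha'^2)$, and $n=3$ gives a solution to $O(\alpha'^3)$. The only obstructions come from approximate zero modes. As shown in appendix B, eqn.~\eqref{linear} is solvable provided that
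\begin{equation}\label{crit}
\cK(\psi,\cdot\,)=O(\e^n)\qquad\Longrightarrow\qquad\delta I(\psi)=O(\e^{4+n}).
\end{equation}

Let us verify \eqref{crit} for $n=2$. At $\e=0$ we have
\begin{equation}\label{free}
\delta p=db,\qquad\delta\xi=d\beta_b+\star d\delta u,\qquad\delta D_k=d\beta_k+\star d\delta E^k .
\end{equation}
Exact and coexact forms are orthogonal. At $\e=0$ the Hessian is therefore the linearized Einstein-Hilbert action plus free kinetic terms for $\delta G$, $\delta u$, $\delta E^k$ and the components of $\beta$. If $\cK(\psi,\cdot\,)=O(\e^2)$, it follows that $\Phi_*+\lambda\psi$ satisfies \eqref{class} to first order in $\lambda$. It also solves the equations of motion up to $O(\e^2)$. Applying \eqref{step} with $n=1$ we get
\begin{equation}\label{var1}
\delta\cX=O(\e^2),\qquad\delta\cY=O(\e),\qquad\delta R_+^\perp=O(\e).
\end{equation}
The Bianchi identity along the base then shows that $d\delta u$ and $\delta H_b$ are $O(\e^2)$. So up to $O(\e^2)$ the varied connection still has the form \eqref{conn}, with $\sigma=0$ and with $g$ hyperk\"ahler. Its only contributions to $R_+^\perp$ at order $\e$ are odd, and the even components of $\delta R_+^\perp$ are $O(\e^2)$.

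We can now estimate \eqref{first}. The terms with $p$ and $\xi$ are $O(\e^4\cdot\e^2)$, and the term with $D$ is $O(\e^5\cdot\e)$. The even curvature components give $\ap\,O(\e^2\cdot\e^2)$, the odd ones give $\ap\,O(\e^3\cdot\e)$, and $\cL_3$ gives $O(\e^6)$. Hence $\delta I(\psi)=O(\e^6)$. Every background of section 2.3 therefore extends to a compact solution to $O(\alpha'^2)$, whether or not it is supersymmetric.

\subsection{N=2,1 backgrounds at $O(\alpha'^3)$}

Suppose next that $\cK(\psi,\cdot\,)=O(\e^3)$. Then \eqref{var1} holds, and $\cK(\psi,\psi)=O(\e^3)$. By \eqref{var1} the variation $\delta g$ differs from a zero mode of the Einstein-Hilbert action by $O(\e^2)$. So every term of \eqref{hess} is $O(\e^4)$, except possibly those with $\delta D$ and $\delta\cF^\perp$. These two are squares with the same sign, which forces
\begin{equation}
\delta\cY=O(\e^2).
\end{equation}
Now \eqref{step} with $n=2$ gives $\delta\cX=O(\e^3)$. The variation $\psi$ thus preserves \eqref{hyp}.

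The first line of \eqref{first} is now $O(\e^7)$, and the second line can be evaluated by differentiating \eqref{key}. Since $P=O(\e^3)$ and $\delta P=O(\e^2)$, the term with $P$ contributes $O(\e^7)$. We are left with
\begin{equation}
\delta I(\psi)=\delta C+O(\e^7).
\end{equation}
By \eqref{Delta}, $\Delta$ is a sum of two squares. For a supersymmetric flux both vanish at leading order, so $\delta C=O(\e^7)$. This proves \eqref{crit} for $n=3$. All N=2 and N=1 backgrounds extend to compact solutions to $O(\alpha'^3)$.

\subsection{N=0 backgrounds at $O(\alpha'^3)$}

Eqns.~\eqref{squares}, \eqref{key} and \eqref{orders} give $I=C+O(\e^7)$ for $\Phi_*$. The correction $\e^4\chi$ of section 4.1 changes this value only at $O(\e^8)$. Writing the four-dimensional Lagrangian as $e^{-2\phi_4}(R+\dots-U)$, we obtain the potential \eqref{U}. By \eqref{Izero}, these particular solutions cannot be continued if $\Delta\neq0$.

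This does not yet exclude other solutions. For example, a shift of the moduli by $O(\ap)$ can make $D$ of order $\e^3$, and $|D|^2$ could then cancel $C$. We therefore consider an arbitrary solution to $O(\alpha'^3)$ of the form \eqref{fields}, \eqref{class}, without assuming that it is close to $\Phi_*$. We use \eqref{step} and \eqref{Izero} alternately.
\begin{itemize}
\item[\tria] Eqn.~\eqref{step} with $n=1$ gives $\cX=O(\e^2)$. Using \eqref{EH}, all terms in \eqref{squares} are then $O(\e^4)$, except possibly the two which are quadratic in $\cY$. These have the same sign, so \eqref{Izero} implies $\cY=O(\e^2)$.
\item[\tria] Eqn.~\eqref{step} with $n=2$ gives $\cX=O(\e^3)$. Section 3.3 now applies. It shows that the leading order fluxes are those of section 2.3, and that $\cZ=O(\e^3)$. All terms in \eqref{squares} which do not involve $\cY$ are $O(\e^6)$, so \eqref{Izero} implies $\cY=O(\e^3)$.
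\item[\tria] Eqn.~\eqref{step} with $n=3$ gives $\cX=O(\e^4)$.
\end{itemize}
With \eqref{P} and \eqref{key} the action becomes
\begin{equation}\label{Ifinal}
I=C-Y_{-1}-Y_0-Y_1+O(\e^7),
\end{equation}
where
\begin{equation}
\begin{split}
Y_{-1}&=\frac12\int\sqrt g\,u^{-1}\big(|D|^2+\ap\,\tr|\cF^{\sd}|^2\big),\\
Y_0&=\frac{\ap}{4}\int\sqrt g\,\tr|\cF^{\rm mix}|^2,\qquad
Y_1=\frac{\ap}{4}\int\sqrt g\,u\,\tr|\cF^{\rm fib}|^2 .
\end{split}
\end{equation}
Each of $C,Y_{-1},Y_0,Y_1$ is $O(\e^6)$, with a non-negative coefficient of $\e^6$.

A second relation comes from the size of the base. Normalize $u=1+O(\e^2)$ and take $\delta u=1$, with $g,G,E^k,\cA$ fixed and $\beta=0$. Then $\delta\Omega_+=O(\e)$, so \eqref{dH} gives $\delta\cH=O(\e^3)$. Hence $\delta\xi$ and $\delta p$ are $O(\e^3)$, and the first line of \eqref{squares} varies by $O(\e^7)$. At order $\e$ the only part of $\delta\Omega_+$ along the fiber is $\delta\Omega_+^{ab}=S^k_{ab}E^k$. Since $S^k_{ab}r^{ab}$ vanishes at leading order, $\delta D=O(\e^4)$. The variation preserves \eqref{hyp}, and to $O(\e^6)$ it acts on \eqref{Ifinal} only through the explicit powers of $u$:
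\begin{equation}\label{dIfinal}
\delta I=-3C+Y_{-1}-Y_1+O(\e^7).
\end{equation}
For a solution both \eqref{Ifinal} and \eqref{dIfinal} are $O(\e^7)$. Adding them gives
\begin{equation}
2C+Y_0+2Y_1=O(\e^7).
\end{equation}
All three terms are non-negative at order $\e^6$, so each vanishes at this order. We conclude that
\begin{equation}
\Delta=0
\end{equation}
for the leading order flux of every solution to $O(\alpha'^3)$. By section 2.4 this flux is supersymmetric. Terms of $O(\alpha'^4)$ in the action start at $\e^8$ and cannot change the conclusion. The argument requires only $\cF$, and not $\cA$, to be a power series in $\e$, so it also covers Wilson lines of string size on the fiber.

As an illustration take a trivial gauge bundle and two orthogonal classes $n^1,n^2\in H^2({\rm K3},\mathbb Z)$ of square 2, as in the examples of ref.~\cite{HLMM}. Completing them by a generic third vector to a positive three-plane defines a smooth K3, of arbitrary volume ${\cal V}$, on which both are self-dual. For a rectangular fiber with radii $R_k$ we have $F^k=2\pi R_kn^k$. The periods of $h_k=-F^k$ must be multiples of $2\pi\ap/R_k$, which requires $R_k^2=q_k\ap$ with positive integers $q_k$. Then $\Sigma$ is diagonal, with entries $8\pi^2\ap q_k/{\cal V}$. Using $\int\sqrt g\,\tr|r|^2=384\pi^2$, eqns.~\eqref{tadpole} and \eqref{U} become
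\begin{equation}
q_1+q_2=12,\qquad U=-\frac{16\pi^4\alpha'^3}{{\cal V}^2}\,(q_1-q_2)^2 .
\end{equation}
All eleven choices of $(q_1,q_2)$ give compact solutions to $O(\alpha'^2)$. Only the N=1 background $q_1=q_2=6$ extends to $O(\alpha'^3)$.

\appendix

\section{Conventions}

Indices $M,N$ ($A,B$) are ten-dimensional coordinate (frame) indices, and $i,j$ ($a,b,c,d$) are coordinate (frame) indices on the base. The indices $k,l=1,2$ label the fiber. For a $q$-form $|\Theta|^2=\frac1{q!}\Theta_{M_1\dots M_q}\Theta^{M_1\dots M_q}$. On the base $\Theta\wedge\star\Theta'=\langle\Theta,\Theta'\rangle\star1$, so that $d\star du=\nabla^2u\star1$. On one-forms our $\star$ has the opposite sign to that of ref.~\cite{BBCG}, where $u$ is called $e^{-4A}$. The K\"ahler forms of K3 are self-dual.

The trace $\tr$ is positive definite. For Lorentz indices it is minus the matrix trace, so $\tr(R\wedge R)=R^{AB}\wedge R^{AB}$ and $\tr|R|^2=\frac12R_{MNAB}R^{MNAB}$. We write $\Tr$ for the ordinary matrix trace.

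For self-dual forms $S,S'$ and anti-self-dual forms $A,A'$ one has
\begin{equation}
\begin{gathered}
S_{ac}S_{bc}=\tfrac12|S|^2\delta_{ab},\qquad A_{ac}A_{bc}=\tfrac12|A|^2\delta_{ab},\\
\big(A_{ac}A_{bd}\,e^c\wedge e^d\big)^{\sd}=\tfrac12|A|^2(e^a\wedge e^b)^{\sd},\qquad
\big(A_{ab}A'_{ac}\,e^b\wedge e^c\big)^{\sd}=0,\\
\sum_{a,c}\big(A_{bc}S_{ba}\big)^2=|A|^2|S|^2,\qquad
\big|[S,S']\big|^2=2\big(|S|^2|S'|^2-\langle S,S'\rangle^2\big).
\end{gathered}
\end{equation}
These hold because self-dual and anti-self-dual forms, viewed as matrices, are two commuting copies of the imaginary quaternions. We also use
\begin{equation}
(\nabla\sigma^{ab})^{\sd}=-\tfrac12\nabla^2u\,(e^a\wedge e^b)^{\sd}.
\end{equation}
To check this, choose a frame in which $\nabla_a\nabla_bu$ is diagonal at a given point, with entries $\mu_a$. There $\nabla\sigma^{12}=-\frac12(\mu_1+\mu_2)e^1\wedge e^2-\frac12(\mu_3+\mu_4)e^3\wedge e^4$, and similarly for the other components.

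\section{Solvability of the linear problem}

We show that \eqref{crit} implies that \eqref{linear} is solvable, for $n=2,3$. We work modulo $\e^n$, with source $J=-\e^{-4}\delta I$.

Gauge variations, including diffeomorphisms, are annihilated by $\delta I$ exactly. They are annihilated by $\cK$ up to terms proportional to $\delta I=O(\e^4)$. Order by order in $\e$, every variation is the sum of a gauge variation and a transverse one. By the latter we mean that $\delta g$ is divergence free and that $\beta_b$, $\beta_k$, $\delta E^k$ and the base part of $\delta\cA$ are coclosed. We may therefore take both $\chi$ and $\psi$ to be transverse.

Split a variation into $\delta\cA$ and the remaining, neutral, fields. By \eqref{hess} and \eqref{free}, the neutral block of $\cK$ at $\e=0$ consists of the linearized Einstein operator and of Laplacians on functions and forms. It has a finite-dimensional kernel and a Green operator on the complement. On this complement it stays invertible as a power series in $\e$. Every entry of $\cK$ which involves $\delta\cA$ has a factor $\ap=\e^2$. The leading coefficient of the $\delta\cA$--$\delta\cA$ block is the linearized Yang-Mills operator, which also has a finite-dimensional kernel and a Green operator.

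First complete the square in the neutral non-zero modes. This changes the $\delta\cA$--$\delta\cA$ block only at $O(\e^4)$. Then complete the square in the non-zero modes of $\delta\cA$. No negative powers of $\e$ arise, because the factor $\e^2$ is common to the whole row. After these invertible changes of variables $\cK$ is the direct sum of an invertible operator, $\e^2$ times an invertible operator, and a finite matrix of power series. Row and column operations bring the matrix to diagonal form, with entries which are powers of $\e$ or zero.

Modulo $\e^n$ every block is now $\e^m$ times an invertible operator, with $0\le m\le n$. In such a block the solutions of $\cK(\psi,\cdot\,)=O(\e^n)$ are the multiples of $\e^{n-m}$. Condition \eqref{crit} says that $J$ annihilates them modulo $\e^n$, which means that $J$ is divisible by $\e^m$ in this block. This is the condition for $\cK(\chi,\cdot\,)=J$ to have a solution modulo $\e^n$.

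\end{document}
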